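# A short proof of the Foata–Han theorem on the joint distribution of eoc and pom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han determined the joint distribution of two statistics on increasing strict binary trees: the end of the minimal chain and the parent of the maximum leaf. They obtained a system of difference equations, a symmetry, and two trivariate generating functions. We give a short, self-contained proof of all these results. Deleting the root shows that a derivative of the joint generating function is twice the product of the two marginal generating functions. One integration gives the closed forms, from which everything else can be read off.

## 1. The theorem and earlier proofs

A *tree* here is a rooted tree on a finite totally ordered set of labels, in which labels increase away from the root and every vertex has 0 or 2 children. The *minimal chain* starts at the root and moves to the smaller child until it reaches a leaf. This leaf is eoc$(t)$. If $t$ has more than one vertex, pom$(t)$ is the parent of its largest label.

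For $n\ge1$, let $f_n(m,k)$ be the number of trees on $\{1,\dots,2n+1\}$, with unordered children, such that eoc $=m$ and pom $=k$. Both statistics are at most $2n$, since eoc has a larger sibling and pom has a larger child. Also $f_n(m,m)=0$, since eoc is a leaf and pom is not. Put

$$M_n=(f_n(m,k))_{1\le m,k\le 2n},\qquad r_n(j)=\sum_k f_n(j,k),\qquad c_n(j)=\sum_m f_n(m,j),$$

where $r_n(j)=c_n(j)=0$ unless $1\le j\le 2n$. We record the lower and upper triangles of these matrices in the formal power series

$$L=\sum_{1\le k<m\le 2n}2^nf_n(m,k)\,\frac{x^{k-1}}{(k-1)!}\,\frac{y^{m-k-1}}{(m-k-1)!}\,\frac{z^{2n-m}}{(2n-m)!},$$

$$U=\sum_{1\le m<k\le 2n}2^nf_n(m,k)\,\frac{x^{m-1}}{(m-1)!}\,\frac{y^{k-m-1}}{(k-m-1)!}\,\frac{z^{2n-k}}{(2n-k)!},$$

where the sums run over $n$, $m$ and $k$.

**Theorem (Foata–Han [2]).**

**(A)** *The generating functions are*

$$L=\frac{\cos 2y+\cos 2x\,\cos 2z}{\cos^2(x+y+z)},\qquad U=\frac{\sin 2x\,\sin 2z}{\cos^2(x+y+z)}.$$

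**(B)** *For $1\le m,k\le 2n$, we have $f_n(m,k)=f_n(2n+1-k,\,2n+1-m)$.*

**(C)** *The sequence $(M_n)$ is the Delta sequence. That is, it is the unique sequence of $2n\times 2n$ matrices with zero diagonals such that $f_1(1,2)=0$, $f_1(2,1)=1$, and the following hold for $n\ge2$:*

$$f_n(m+2,k)-2f_n(m+1,k)+f_n(m,k)+2f_{n-1}(m,k)=0\quad(1\le k<m\le 2n-2),\tag{R1}$$

$$f_n(m,k+2)-2f_n(m,k+1)+f_n(m,k)+2f_{n-1}(m,k)=0\quad(1\le m<k\le 2n-2),\tag{R2}$$

$$f_n(j,2n)=0,\qquad f_n(j,2n-1)=r_{n-1}(j)\quad(1\le j\le 2n),\tag{I1}$$

$$f_n(2n,j)=r_{n-1}(j),\qquad f_n(2n-1,j)=r_{n-1}(j)+c_{n-1}(j)\quad(1\le j\le 2n).\tag{I2}$$

In the arXiv version of [2], part (C) is Theorem 1.1, part (B) is Theorem 1.2, and part (A) is Theorems 1.3 and 1.4. The series displayed there are $\frac12L(y/\sqrt2,x/\sqrt2,z/\sqrt2)$ and $\frac12U(z/\sqrt2,y/\sqrt2,x/\sqrt2)$.

**Earlier work.** Poupard [6] found the distribution of each statistic separately and showed that eoc and pom $+\,1$ are equidistributed. Han [5] proved this equidistribution bijectively.

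Foata and Han [2] prove (C), and a second system of recurrences, by their "Tree Calculus". Its main step is a cancellation among more than thirty families of trees. They deduce (B) from the two systems by a double induction. They then obtain (A) by solving partial differential equations for two infinite families of auxiliary matrices.

Recently Fu [4] gave a much shorter, bijective proof of (B). It uses a recursive bijection that replaces eoc by a new statistic, a bijection to alternating André permutations, the equivalence of two definitions of those permutations, and reverse-complementation. That proof does not give (A) or (C).

**What is new.** The contribution of this note is a single short proof of (A), (B) and (C). We reverse the order of [2] and obtain (A) directly from the trees, through the product identity in Lemma 2. Then (B) is the visible symmetry $x\leftrightarrow z$, and (C) follows by comparing coefficients. The only operation on trees is deletion of the root. No auxiliary statistic, permutation model or cancellation among families of trees is needed, and no result of [2, 4, 5, 6] is assumed. Unlike Fu's proof, ours does not produce an explicit involution.

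Turning root deletion into a differential equation is the standard method for increasing trees [1; 3, §II.6.3]. The marginal distributions in Lemma 1 are Poupard's, and we reprove them. The product form of Lemma 2 was suggested by Fu's recursive bijection, from which it could also be derived.

## 2. Proof of (A) and (B)

From now on we count *plane* trees, in which the two children of each vertex are ordered. A tree with $2n+1$ vertices has $n$ internal vertices, so it has $2^n$ plane versions, all with the same eoc and pom. This accounts for the factor $2^n$ in $L$ and $U$.

We use up to three *special* labels: $\mu$ for eoc, $\kappa$ for pom, and $\omega$ for the maximum. All other labels are *ordinary*. The special labels cut the ordinary ones into consecutive blocks, and each block has its own variable. A block of size $i$ with variable $x$ has weight $x^i/i!$, and we sum over all block sizes. We use the usual rules for exponential generating functions.

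- Sharing out the labels of each block between two trees, in all possible ways, multiplies their series.
- Differentiating in the variable of the lowest block keeps the trees in which that block is nonempty, and leaves its least label uncounted. This label is the root. Differentiating again does the same for the next label of the block, which is *the smaller child of the root*.
- Cutting a block into a lower and an upper part, in all possible ways, replaces its variable by a sum of two variables. This is the binomial theorem.

For example, let $T(u)$ count trees with no special label. Deleting the root gives $T'=1+T^2$, and $T(0)=0$. Hence $T(u)=\tan u$.

### One statistic at a time

Let $E(u,v)$ count trees whose only special label is $\mu$, with eoc $=\mu$. The one-vertex tree is included. Let $P(u,v)$ count trees whose special labels are $\kappa$ and $\omega$, with $\kappa$ the parent of $\omega$. In each series, $u$ marks the ordinary labels below $\mu$ (respectively $\kappa$), and $v$ marks those above it. Subscripts on series denote partial derivatives.

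**Lemma 1.**
$$P(u,v)=\frac{\sin 2v}{\cos^2(u+v)},\qquad E(u,v)=\frac{\cos(u-v)}{\cos(u+v)}.$$

*Proof.* Take a tree counted by $P$. If $\kappa$ is the root, its two subtrees are the leaf $\omega$ and an arbitrary tree, in either order. Otherwise the root's subtrees are a tree counted by $P$ and an arbitrary tree, in either order. Hence

$$P(0,v)=2\tan v,\qquad P_u=2\tan(u+v)\,P.\tag{1}$$

The unique solution is $P=\sin 2v/\cos^2(u+v)$.

Now take a tree counted by $E$. If no label lies below $\mu$, it is the single vertex $\mu$. If exactly one does, the root's subtrees are the leaf $\mu$ and an arbitrary tree. If at least two do, the minimal chain continues in the subtree of the smaller child. That subtree, with its root uncounted, has series $E_u$, and the other subtree is arbitrary. Hence

$$E(0,v)=1,\qquad E_u(0,v)=2\tan v,\qquad E_{uu}=2\tan(u+v)\,E_u.$$

Comparison with (1) gives $E_u=P$. The series $\cos(u-v)/\cos(u+v)$ has this derivative and equals 1 at $u=0$, so it is $E$. ∎

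### Both statistics together

Fix the relative order of $\mu$ and $\kappa$. Let $x$, $y$ and $z$ mark the ordinary labels below, between and above these two labels, and put $s=x+y+z$. Let $G$ count trees with all three special labels, in which eoc $=\mu$ and $\kappa$ is the parent of $\omega$. Let $\hat E$ and $\hat P$ be the series of Lemma 1 expressed in these three blocks:

| order | $G$ | $\hat E$ | $\hat P$ |
|---|---|---|---|
| $\mu<\kappa$ | $U$ | $E(x,\,y+z)$ | $P(x+y,\,z)$ |
| $\kappa<\mu$ | $L$ | $E(x+y,\,z)$ | $P(x,\,y+z)$ |

**Lemma 2.** *In both cases, $G_x=2\hat E\hat P$.*

*Proof.* Take a tree counted by $G_{xx}$, so that the root and its smaller child belong to the lowest block. The subtree of the smaller child contains the rest of the minimal chain, and so has eoc $=\mu$. The edge $\kappa\omega$ lies either in this subtree or in the other one. The subtrees may come in either order, so

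$$G_{xx}=2\,G_x\tan s+2\,\hat E_x\hat P.$$

By (1), $\hat P_x=2\hat P\tan s$. Thus $D=G_x-2\hat E\hat P$ satisfies $D_x=2D\tan s$, and it suffices to show that $D=0$ at $x=0$.

At $x=0$, the series $G_x$ counts the trees in which the smaller child of the root is $\min(\mu,\kappa)$.

- If this child is $\mu$, it is a leaf, and the root's other subtree is counted by $\hat P$. So at $x=0$ we have $G_x=2\hat P$, while $\hat E=1$.
- If this child is $\kappa$, its own subtrees are the leaf $\omega$ and a tree counted by $\hat E$. The root's other subtree is arbitrary. So at $x=0$ we have $G_x=4\hat E\tan s$, while $\hat P=2\tan s$.

In both cases $D=0$ at $x=0$. ∎

**Proof of (A).** Lemmas 1 and 2 give

$$U_x=\frac{2\cos(x-y-z)\sin 2z}{\cos^3 s},\qquad L_x=\frac{2\cos(x+y-z)\sin(2y+2z)}{\cos^3 s}.\tag{2}$$

At $x=0$, the series $G$ counts trees with root $\min(\mu,\kappa)$. The root cannot be the leaf $\mu$. If it is $\kappa$, its subtrees are $\omega$ and a tree counted by $E$. Therefore

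$$U(0,y,z)=0,\qquad L(0,y,z)=2E(y,z)=\frac{\cos 2y+\cos 2z}{\cos^2(y+z)}.$$

The formulas in (A) have these initial values, so it remains to check that they satisfy (2). We have

$$\partial_x\frac{N}{\cos^2s}=\frac{N_x\cos s+2N\sin s}{\cos^3s}.$$

For $N=\sin2x\sin2z$, the numerator on the right is $2\cos(2x-s)\sin 2z$, as required. For $N=\cos2y+\cos2x\cos2z$, it is

$$\begin{aligned}2\cos2y\,\sin s+2\cos2z\,\sin(s-2x)&=\sin(x+3y+z)+\sin(-x+y+3z)\\&=2\cos(x+y-z)\sin(2y+2z),\end{aligned}$$

again as required. ∎

**Proof of (B).** Both formulas in (A) are symmetric in $x$ and $z$. In the definitions of $L$ and $U$, exchanging $x$ and $z$ replaces $(m,k)$ by $(2n+1-k,\,2n+1-m)$. The diagonal entries are all zero. ∎

## 3. Proof of (C)

Write $\langle i,j,l\rangle F$ for the coefficient of $x^iy^jz^l/(i!\,j!\,l!)$ in $F$, and similarly for two variables. A partial derivative raises the corresponding index by one.

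**Recurrences.** The derivation $\partial_y-\partial_z$ treats $\cos^2 s$ as a constant. Each term in the numerators of (A) involves exactly one of $y$ and $z$, through the sine or cosine of twice that variable. Hence

$$\big((\partial_y-\partial_z)^2+4\big)L=0,\qquad \big((\partial_y-\partial_z)^2+4\big)U=0.\tag{3}$$

For $1\le k<m\le 2n-2$, apply $\langle k-1,\,m-k-1,\,2n-2-m\rangle$ to the first equation. This gives

$$2^n\big(f_n(m+2,k)-2f_n(m+1,k)+f_n(m,k)\big)+4\cdot2^{n-1}f_{n-1}(m,k)=0,$$

which is (R1). The second equation gives (R2) in the same way, with $m$ and $k$ exchanged.

**Boundary conditions.** Let $n\ge2$. By the definitions of $E$ and $P$,

$$\langle j-1,\,2n-1-j\rangle E=2^{n-1}r_{n-1}(j),\qquad \langle j-1,\,2n-2-j\rangle P=2^{n-1}c_{n-1}(j),\tag{4}$$

whenever the indices are nonnegative. Write $E=E(x,y)$ and $P=P(x,y)$. By (A) and Lemma 1, at $z=0$ we have

$$U=0,\qquad L=2E,$$

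$$U_z=\frac{2\sin2x}{\cos^2(x+y)}=2E_y,\qquad L_z=\frac{2\sin 2x+2\sin 2y}{\cos^2(x+y)}=2E_y+2P.$$

For $1\le j\le 2n-1$, apply $\langle j-1,\,2n-1-j\rangle$ to the first pair. By (4),

$$f_n(j,2n)=0,\qquad f_n(2n,j)=r_{n-1}(j).$$

For $1\le j\le 2n-2$, apply $\langle j-1,\,2n-2-j\rangle$ to the second pair. By (4),

$$f_n(j,2n-1)=r_{n-1}(j),\qquad f_n(2n-1,j)=r_{n-1}(j)+c_{n-1}(j).$$

The remaining cases of (I1) and (I2) concern the bottom right $2\times2$ block of $M_n$, where they prescribe zeros. They follow from the zero diagonal and the case $j=2n-1$ of the first pair.

**Initial matrix and uniqueness.** The only unordered tree on $\{1,2,3\}$ has eoc $=2$ and pom $=1$, which gives $M_1$. Given $M_{n-1}$, conditions (I1) and (I2) fix the last two columns and rows of $M_n$. Then (R1) fills each column upward to the diagonal, and (R2) fills each row leftward to the diagonal. So the conditions determine the sequence. ∎

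This completes the proof of the theorem.

## 4. Two further consequences

Neither of the following is needed above. Throughout, $n\ge 2$.

**The Gamma sequence.** Foata and Han also characterize $(M_n)$ by a second system [2, Definition 1.2], which follows in the same way. The argument for (3) shows that $(\partial_x-\partial_y)^2+4$ also annihilates $U$ and $L$. Comparing coefficients gives

$$f_n(m+2,k)-2f_n(m+1,k)+f_n(m,k)+2f_{n-1}(m,k-2)=0\quad(4\le m+3\le k\le 2n),$$

$$f_n(m,k+2)-2f_n(m,k+1)+f_n(m,k)+2f_{n-1}(m-2,k)=0\quad(4\le k+3\le m\le 2n).$$

At $x=0$, with $E=E(y,z)$, we have $U=0$, $L=2E$, $U_x=2E_y$ and $L_x=2E_y+2E_z$. Using (4), the zero diagonal and $r_{n-1}(1)=0$, we obtain, for $1\le j\le 2n$,

$$f_n(1,j)=0,\qquad f_n(j,1)=f_n(2,j)=r_{n-1}(j-1),\qquad f_n(j,2)=r_{n-1}(j-1)+r_{n-1}(j-2).$$

These are conditions (R3), (R4), (I3) and (I4) of [2].

**The matrix $M_n-M_n^{\mathsf T}$ is constant along diagonals.** By (A),

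$$L-U=\frac{\cos 2y+\cos(2x+2z)}{\cos^2 s}=2E(y,\,x+z).$$

Applying $\langle k-1,\,m-k-1,\,2n-m\rangle$ and using (4) gives

$$f_n(m,k)-f_n(k,m)=r_{n-1}(m-k)\qquad(1\le k<m\le 2n).$$

The case $m=k+1$ is the equality of the subdiagonal and the superdiagonal [2, Property 7.1].
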